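\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\title{A trace identity and the descent construction\\ of central extensions of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pianzola, Prelat and Sun showed that Kassel's central extension of a
split simple Lie algebra over a ring descends to every Galois twisted
form, and they determined the centre of the resulting algebra. We
deduce their theorem from one elementary identity for traces of
matrices. The proof uses neither universal central extensions nor
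cyclic homology.
\end{abstract}

\section{Introduction}

Fix a field $k$ of characteristic $0$ and a finite dimensional split
simple Lie algebra $\fg$ over $k$. The letters $R$ and $S$ stand for
arbitrary commutative, associative $k$-algebras with $1$, and
$\fg_R=\fg\otimes_k R$.

An untwisted affine Kac-Moody algebra is built from a central
extension of a loop algebra. For a general ring $R$, the role of this
extension is played by Kassel's algebra
$\widehat{\fg_R}=\fg_R\oplus\Omega_R/dR$ \cite{Ka}. The theory of
Extended Affine Lie Algebras calls for a similar object for twisted
forms of $\fg_R$. For a form split by a finite Galois extension $S/R$,
Pianzola, Prelat and Sun obtain one by lifting the descent data to
$\widehat{\fg_S}$. Their main result (\cite{PPS} Proposition
4.22)\footnote{Propositions 3.11, 4.22 and 4.23 of \cite{PPS} are
numbered 11, 22 and 23 in the arXiv version.} says that the descended
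algebra is a central extension of the form, with centre $\Omega_R/dR$.

Their proof is the only one we know of, and later work quotes the
result from them (see \cite{Su}). It rests on three outside theorems.
The lifts are supplied by Kassel's theorem that $\widehat{\fg_S}$ is
universal, combined with van der Kallen's lifting theorem \cite{vdK}.
A further computation shows that they fix the centre. The invariant
part of the centre is then found by passing to cyclic homology and
applying the descent theorem of Weibel and Geller \cite{WG}.

In this note we prove the same statement with Lemma \ref{trace} in
place of all three theorems and of that computation. The Lemma
concerns two matrices $U$ and $V$ with $UV=I$. When $V$ is the matrix
of an automorphism of $\fg_S$, it gives a formula for the lift, which
visibly fixes the centre. When $U$ and $V$ are the rectangular
matrices expressing that $S/R$ is Galois, it gives the descent of
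differentials.

Both uses have classical antecedents. For square matrices the identity
is the rule by which gauge transformations act on centrally extended
loop and current algebras (\cite{Fr} and \cite{PS} \S4.3; see also
\cite{LMNS} and \cite{NW} Proposition 1.1). The map $\tau$ in the
proof of Lemma \ref{differentials} is the degree one case of the trace
map of Hochschild homology (\cite{Li} and \cite{Lo} \S1.2), and
deducing Galois descent from a trace map is a standard device (see for
instance \cite{Ta}). Our contribution is to observe that these two
ideas come down to a single identity, and that this identity is enough
to prove the theorem from the definitions. The two formal steps of the
argument, namely the appeal to uniqueness of lifts and the averaging
over the Galois group, follow \cite{PPS}.

\section{Some generalities on differentials and traces}

We write $d:S\to\Omega_S$ for the universal $k$-derivation of $S$, and
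$\overline{\omega}$ for the class of $\omega\in\Omega_S$ modulo $dS$.
By construction, the $k$-space $\Omega_S$ is presented by $k$-bilinear
symbols $s\,dt$ and the relations
\begin{equation}\label{leibniz}
s\,d(tt')=st'\,dt+st\,dt' \qquad (s,t,t'\in S).
\end{equation}
Matrices over $S$ are differentiated entry by entry, so that
$d(XY)=(dX)Y+X\,dY$. Since $S$ is commutative, the rule
$\tr(XY)=\tr(YX)$ remains valid when one of the two factors has its
entries in $\Omega_S$.

\begin{lemma}\label{trace}
Let $U$ and $V$ be matrices over $S$, of sizes $n\times m$ and
$m\times n$, such that $UV=I_n$. Then for all $X,Y\in M_n(S)$
$$
\tr\big(VXU\,d(VYU)\big)=\tr(X\,dY)-\tr\big(U(dV)[X,Y]\big).
$$
\end{lemma}
{\it Proof.} Put $A=U\,dV$. Differentiating $UV=I_n$ gives $(dU)V=-A$,
so $U\,d(VYU)\,V=dY+AY-YA$. Multiply on the left by $X$ and take
traces, noting that $\tr(XAY-XYA)=-\tr(A[X,Y])$. \hfill $\square$

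\section{The case of the split algebra}

Let $(\,|\,)$ be the Killing form of $\fg$. Kassel's $k$-Lie algebra
$\widehat{\fg_R}$ is the space $\fg_R\oplus\Omega_R/dR$, in which
$\Omega_R/dR$ is central and the bracket of $x,y\in\fg_R$ is
$[x,y]_P=[x,y]+P(x,y)$, where
$$
P(v\otimes a,w\otimes b)=(v|w)\,\overline{a\,db}
\qquad (v,w\in\fg,\ a,b\in R).
$$
We choose a basis of $\fg$, and regard $R$-linear endomorphisms of
$\fg_R$ as matrices over $R$. The definition of the Killing form then
gives
\begin{equation}\label{cocycle}
P(x,y)=\overline{\tr\big((\ad x)\,d(\ad y)\big)}\qquad (x,y\in\fg_R).
\end{equation}

Let $\pi:\widehat{\fg_R}\to\fg_R$ be the projection. A {\it lift} of
$\theta\in\Aut_k(\fg_R)$ is an automorphism $\widehat\theta$ of
$\widehat{\fg_R}$ with $\pi\widehat\theta=\theta\pi$. The next result
takes the place of \cite{PPS} Proposition 3.11, and includes the
existence of the lift.

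\begin{proposition}\label{lift}
(1) An element of $\Aut_k(\fg_R)$ has at most one lift.

(2) Every $\theta\in\Aut_R(\fg_R)$ has a lift, and this lift fixes
$\Omega_R/dR$ pointwise. It is given, for $x\in\fg_R$ and
$z\in\Omega_R/dR$, by
\begin{equation}\label{formula}
\widehat\theta(x+z)=\theta x+z-\overline{\tr\big(\theta^{-1}(d\theta)\ad x\big)}.
\end{equation}
\end{proposition}
{\it Proof.} (1) The difference of two lifts takes central values, so
they agree on brackets. Brackets span $\widehat{\fg_R}$: indeed
$\fg_R$ is perfect, and
$[v\otimes a,v\otimes b]_P=(v|v)\overline{a\,db}$, where $v\in\fg$ can
be chosen with $(v|v)\neq0$.

(2) The linear map (\ref{formula}) is the identity on $\Omega_R/dR$
and induces $\theta$ on the quotient, so it is bijective. Since
$\ad(\theta x)=\theta(\ad x)\theta^{-1}$, formula (\ref{cocycle}) and
Lemma \ref{trace} with $V=\theta$ and $U=\theta^{-1}$ yield
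$$
P(\theta x,\theta y)=P(x,y)-\overline{\tr\big(\theta^{-1}(d\theta)\ad[x,y]\big)}.
$$
Adding $[\theta x,\theta y]=\theta[x,y]$ we obtain
$[\widehat\theta x,\widehat\theta y]_P=\widehat\theta([x,y]_P)$.
\hfill $\square$

\section{The case of Galois twisted forms}

From now on $S/R$ is a Galois extension with finite group $G$. This
means that $S^G=R$, and that there are
$a_1,\dots,a_m,b_1,\dots,b_m\in S$ such that\footnote{See \cite{CHR}
Theorem 1.3 for the usual equivalent definitions. If one starts from
the bijectivity of $S\otimes_RS\to\prod_GS$,
$a\otimes b\mapsto(a\,{}^gb)_g$, then $\sum_ia_i\otimes b_i$ is the
preimage of $(\delta_{g,1})_g$.}
\begin{equation}\label{galois}
\sum_i a_i\,{}^gb_i=\delta_{g,1}\qquad(g\in G).
\end{equation}
Taking invariants preserves exact sequences of $kG$-modules, because
the average over $G$ of any preimage of an invariant element is an
invariant preimage. We let $G$ act on $\Omega_S$ and on $\Omega_S/dS$
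by ${}^g(s\,dt)={}^gs\,d({}^gt)$.

\begin{lemma}\label{differentials}
The natural map $\iota:\Omega_R\to\Omega_S$ induces isomorphisms
$\Omega_R\simeq(\Omega_S)^G$ and $\Omega_R/dR\simeq(\Omega_S/dS)^G$.
\end{lemma}
{\it Proof.} Define a $|G|\times m$ matrix $U$ and an $m\times|G|$
matrix $V$ by $U_{g,i}={}^ga_i$ and $V_{i,g}={}^gb_i$. By
(\ref{galois}) we have $UV=I$. For $s\in S$ let $\Delta(s)$ be the
diagonal matrix with entries $({}^gs)_{g\in G}$, and put
$$
\rho(s)=V\Delta(s)U=\Big(\sum_{g}{}^g(b_isa_j)\Big)_{i,j}\in M_m(R).
$$
The map $\rho$ is $R$-linear and satisfies $\rho(st)=\rho(s)\rho(t)$.
The matrix $e=\rho(1)=VU$ is an idempotent of trace $|G|$. The formula
$$
\tau(s\,dt)=\tr\big(\rho(s)\,d\rho(t)\big)\in\Omega_R
$$
defines a $k$-linear map $\tau:\Omega_S\to\Omega_R$. Indeed, it
respects (\ref{leibniz}) because
$d\rho(tt')=(d\rho(t))\rho(t')+\rho(t)\,d\rho(t')$ and the trace is
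cyclic.

Diagonal matrices commute, so Lemma \ref{trace} gives
$$
\iota\tau(s\,dt)=\tr\big(\Delta(s)\,d\Delta(t)\big)=\sum_g{}^g(s\,dt).
$$
In $\Omega_R$ we have $2\tr(e\,de)=d\tr(e^2)=0$, so for $r,r'\in R$
$$
\tau\iota(r\,dr')=\tr\big(re\,d(r'e)\big)
=\tr(e^2)\,r\,dr'+rr'\tr(e\,de)=|G|\,r\,dr'.
$$
Thus $\iota:\Omega_R\to(\Omega_S)^G$ is bijective, with inverse the
restriction of $|G|^{-1}\tau$. The second isomorphism follows by
taking invariants in the exact sequence
$S\stackrel{d}{\to}\Omega_S\to\Omega_S/dS\to0$. \hfill $\square$

\bigskip

The group $G$ acts on $\fg_S$ through $S$, and on $\widehat{\fg_S}$ by
${}^g(x+z)={}^gx+{}^gz$. Since $P({}^gx,{}^gy)={}^gP(x,y)$, both
actions are by automorphisms of $k$-Lie algebras. On the automorphism
groups of these algebras $G$ acts by ${}^g\theta=g\theta g^{-1}$. A
cocycle $u\in Z^1\big(G,\Aut_S(\fg_S)\big)$ is a family
$(u_g)_{g\in G}$ with $u_{gh}=u_g\,{}^gu_h$, and the twisted form of
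$\fg_R$ that it defines is
$$
\cL_u=\{x\in\fg_S:\ u_g({}^gx)=x\ \text{ for all } g\in G\}.
$$
By Proposition \ref{lift}, applied to $S$, each $u_g$ has exactly one
lift $\widehat u_g$. We can now prove the theorem of Pianzola, Prelat
and Sun.

\begin{proposition}\label{main}
For every $u\in Z^1\big(G,\Aut_S(\fg_S)\big)$ the following hold.

(1) The family $\widehat u=(\widehat u_g)_{g\in G}$ belongs to
$Z^1\big(G,\Aut_k(\widehat{\fg_S})\big)$.

(2) The projection $\pi$ makes
$\cL_{\widehat u}=\{y\in\widehat{\fg_S}:\ \widehat u_g({}^gy)=y
\text{ for all } g\in G\}$ into a central extension of $\cL_u$.

(3) The centre $\fz(\cL_{\widehat u})$ equals $(\Omega_S/dS)^G$, and
is canonically isomorphic to $\Omega_R/dR$.
\end{proposition}
{\it Proof.} (1) Both $\widehat u_g\,{}^g\widehat u_h$ and
$\widehat u_{gh}$ lift $u_{gh}$, so they are equal.

(2) The cocycle conditions say that $\sigma_g=u_g\circ g$ and
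$\widehat\sigma_g=\widehat u_g\circ g$ define actions of $G$ on the
Lie algebras $\fg_S$ and $\widehat{\fg_S}$. The map $\pi$ intertwines
them, and by Proposition \ref{lift}.2 the action on
$\ker\pi=\Omega_S/dS$ is the natural one. Taking invariants gives the
exact sequence
$$
0\longrightarrow(\Omega_S/dS)^G\longrightarrow\cL_{\widehat u}
\stackrel{\pi}{\longrightarrow}\cL_u\longrightarrow0,
$$
whose left term is central.

(3) By this sequence and Lemma \ref{differentials}, it is enough to
show that $\fz(\cL_u)=0$. For $x\in\fg_S$ we get from (\ref{galois})
\begin{equation}\label{span}
x=\sum_ia_ix_i,\quad\text{where}\quad
x_i=\sum_g{}^gb_i\,\sigma_g(x)=\sum_g\sigma_g(b_ix)\in\cL_u.
\end{equation}
So $\cL_u$ spans $\fg_S$ over $S$, and therefore
$\fz(\cL_u)\subset\fz(\fg_S)=\fz(\fg)\otimes_kS=0$. \hfill $\square$

\bigskip

We close with the application to automorphisms. It appears in
\cite{PPS} Proposition 4.23 under the hypothesis that
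$\widehat u_g(\cL_u)\subset\cL_u$ for all $g$, which turns out to be
unnecessary.

\begin{proposition}\label{automorphisms}
Every $\theta\in\Aut_R(\cL_u)$ is induced by an automorphism of
$\cL_{\widehat u}$ which is the identity on $\fz(\cL_{\widehat u})$.
\end{proposition}
{\it Proof.} The multiplication map $S\otimes_R\cL_u\to\fg_S$ is
bijective: by (\ref{galois}) and (\ref{span}) its inverse is
$x\mapsto\sum_ia_i\otimes x_i$. Hence $\theta$ extends to some
$\theta_S\in\Aut_S(\fg_S)$ commuting with all the $\sigma_g$. By
uniqueness of lifts, $\widehat{\theta_S}$ commutes with all the
$\widehat\sigma_g$. It thus restricts to an automorphism of
$\cL_{\widehat u}$, which induces $\theta$ and fixes the centre by
Proposition \ref{lift}.2. \hfill $\square$

\begin{remark}
{\rm The proof describes $\cL_{\widehat u}$ explicitly. If
$x\in\cL_u$, then ${}^gx=u_g^{-1}x$, and (\ref{formula}) gives
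$\widehat\sigma_g(x)=x-\overline{\tr\big((du_g)u_g^{-1}\ad x\big)}$.
Averaging over $G$, we find
$$
\cL_{\widehat u}=\big\{x-\overline{\tr(B\ad x)}:\ x\in\cL_u\big\}
\oplus\Omega_R/dR,
\qquad B=\frac1{|G|}\sum_g(du_g)u_g^{-1}.
$$
For multiloop algebras the $u_g$ lie in $\Aut_k(\fg)$. Then $B=0$, and
we recover the decomposition
$\cL_{\widehat u}=\cL_u\oplus\Omega_R/dR$ noted in \cite{PPS}.

Whether $\cL_{\widehat u}$ is the {\it universal} central extension of
$\cL_u$ is a separate question, raised at the end of \cite{PPS}, which
we do not address. Sufficient conditions are given in \cite{Su}, and
the analogue for smooth gauge algebras is proved in \cite{JW}.}
\end{remark}

\end{document}
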